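# On the uncertainty principle for Möbius inversion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f$ be a non-zero arithmetic function and let $g(n):=\sum_{d\mid n}f(d)$. We bound from below the product of the reciprocal sums up to $x$ of the supports of $f$ and $g$, by an inequality which is best possible for every $x$. It follows that the two supports cannot both have counting function $O(x/(\log x)^\delta)$ when $\delta>1/2$. This settles a question of Pollack and Sanna, who obtained the conclusion for $\delta>1$ and showed that it fails for $\delta=1/2$. We also solve the corresponding problem for the averages of $|f|$ and $|g|$, where the critical exponent is $1-1/\pi$.

**Keywords:** Möbius inversion, uncertainty principle, Dirichlet convolution, absolutely convergent power series.

**2020 Mathematics Subject Classification:** primary 11A25, 11N37; secondary 05D05, 42A20.

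## 1. Introduction and statements

Let $\mu$ denote the Möbius function and $*$ the Dirichlet convolution, and write $\log_2x:=\log\log x$. To a complex arithmetic function $f$ we attach the quantities
$$N_f(x):=\sum_{\substack{n\le x\\ f(n)\ne0}}1,\quad L_f(x):=\sum_{\substack{n\le x\\ f(n)\ne0}}\frac1n,\quad S_f(x):=\sum_{n\le x}|f(n)|,\quad \|f\|_\sigma:=\sum_{n\ge1}\frac{|f(n)|}{n^\sigma}.$$
Unless otherwise indicated, $f$ does not vanish identically and $g:=f*\mathbf 1$.

Pollack [6] observed that $f$ and $g$ cannot both have finite support. Pollack and Sanna [7] then proved that $L_f$ and $L_g$ cannot both be bounded, and that $\|f\|_1$ and $\|g\|_1$ cannot both be finite. They concluded their paper by asking for which $\delta$ one may have
$$N_f(x)+N_g(x)\ll x/(\log x)^{\delta}\qquad(x\ge2).\tag{1.1}$$
Their theorem rules out $\delta>1$, they gave an example with $\delta=1/2$, and they left open the range $1/2<\delta\le1$. Sanna [10] extended their theorems to other convolutions, with a quantitative bound when $f$ is multiplicative. Goh [3] and Sahay [9] studied the principle of finite supports on partially ordered sets. As far as we know, no value of $\delta$ in the open range had been decided.

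We answer the question by means of an inequality reminiscent of that of Donoho and Stark [2] for the discrete Fourier transform.

**Theorem 1.1.** *If $g(m)\neq0$, then*
$$L_f(x)L_g(x)\ge\frac1{m^2}\sum_{n\le x/m}\frac{\mu(n)^2}{n}\qquad(x\ge1).\tag{1.2}$$
*Equality holds for all $x$ when $g$ is the indicator function of $\{m\}$.*

**Theorem 1.2.** *Let $a,b>0$. There exists $f\neq0$ such that*
$$N_f(x)\ll x(\log x)^{a-1},\qquad N_g(x)\ll x(\log x)^{b-1}\qquad(x\ge2)\tag{1.3}$$
*if, and only if, $a+b\ge1$. In particular, (1.1) is possible if, and only if, $\delta\le1/2$.*

*Moreover, if (1.3) holds with $a+b=1$ and if $m$ is the least integer such that $f(m)\ne0$, then*
$$\limsup_{x\to\infty}\frac{N_f(x)}{x(\log x)^{a-1}}\cdot\limsup_{x\to\infty}\frac{N_g(x)}{x(\log x)^{b-1}}\ge\frac{6\sin\pi a}{\pi^3m^2},\tag{1.4}$$
*and the right-hand side is optimal for all $a$ and $m$.*

The examples showing optimality are built from multiplicative functions. For such functions, the inequality $|f(p)|+|g(p)|\ge1$ also gives $\|f\|_\sigma\|g\|_\sigma\gg1/(\sigma-1)$, and one might expect this bound to hold in general. It does not. We determine the true order for any multiplicative kernel $\nu$ such that
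$$\sum_p\bigg\{\frac{|\nu(p)|^2}{p^2}+\sum_{k\ge2}\frac{|\nu(p^k)|}{p^k}\bigg\}<\infty.\tag{1.5}$$

**Theorem 1.3.** *Let $\nu$ be a multiplicative function satisfying (1.5). Uniformly for those $\sigma>1$ such that $\lambda:=\sum_p|\nu(p)|/p^\sigma$ is finite, we have*
$$\inf_{f(1)=1}\|f\|_\sigma\|f*\nu\|_\sigma\asymp_\nu(1+\lambda)\,\mathrm e^{2\lambda/\pi}.$$
*In particular,*
$$\inf_{f(1)=1}\|f\|_\sigma\|f*\mathbf 1\|_\sigma\asymp\frac{1}{(\sigma-1)^{2/\pi}}\log\frac2{\sigma-1}\qquad(1<\sigma\le2).\tag{1.6}$$

The counterpart of Theorem 1.2 involves the integral
$$I(a,b):=\frac1{2\pi}\int_0^{2\pi}\min(a,\,b-\cos\vartheta)\,\mathrm d\vartheta .$$

**Theorem 1.4.** *Let $a,b>0$. There exists $f\ne0$ such that*
$$S_f(x)\ll x(\log x)^{a-1},\qquad S_g(x)\ll x(\log x)^{b-1}\qquad(x\ge2)\tag{1.7}$$
*if, and only if, $I(a,b)>0$. Moreover, every $f\neq0$ satisfies*
$$\limsup_{x\to\infty}\frac{S_f(x)+S_g(x)}{x(\log x)^{1/\pi-1}\sqrt{\log_2x}}>0.\tag{1.8}$$

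*Remark.* Since $I(a,a)=a-1/\pi$, the estimate $S_f(x)+S_g(x)\ll x/(\log x)^\delta$ is possible exactly when $\delta<1-1/\pi=0.6816\ldots$

In Section 5 we extend (1.2) to other kernels, which frees Sanna's bound from its multiplicativity hypothesis. We also show there that the upper limit in (1.8) cannot be replaced by a lower limit.

## 2. Proofs of Theorems 1.1 and 1.2

Call a set of positive integers *closed* if it contains all divisors of its elements. Given a multiplicative weight $w\ge0$, a finite set $\mathcal D$ and a function $h$ on $\mathcal D$, put
$$w(\mathcal D):=\sum_{n\in\mathcal D}w(n),\qquad W(h;\mathcal D):=\sum_{n\in\mathcal D,\ h(n)\ne0}w(n).$$
The main step is proved by removing one prime at a time. This scheme is familiar from the four functions theorem of Ahlswede and Daykin [1]. See also Li [5] for an induction on variables applied to the supports of translated polynomials.

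**Lemma 2.1.** *Let $\mathcal D$ be a finite, non-empty, closed set of squarefree integers. If $f$ is defined on $\mathcal D$ and $f(1)\ne0$, then*
$$W(f;\mathcal D)\,W(f*\mathbf 1;\mathcal D)\ge w(\mathcal D).$$

*Proof.* We argue by induction on $|\mathcal D|$, the case $\mathcal D=\{1\}$ being clear. Let $p$ be the largest prime in $\mathcal D$, and put
$$\mathcal D_0:=\{n\in\mathcal D:p\nmid n\},\qquad\mathcal D_1:=\{n:pn\in\mathcal D\}.$$
These sets are closed and smaller than $\mathcal D$. Furthermore $1\in\mathcal D_1\subset\mathcal D_0$ and $w(\mathcal D)=w(\mathcal D_0)+w(p)w(\mathcal D_1)$.

For $n\in\mathcal D_1$, write $f_p(n):=f(pn)$ and $g_p(n):=g(pn)$. On $\mathcal D_1$ we then have
$$(f+f_p)*\mathbf 1=g_p,\qquad f_p*\mathbf 1=g_p-g.\tag{2.1}$$
Set
$$A:=W(f;\mathcal D_0),\quad B:=W(g;\mathcal D_0),\quad A':=W(f_p;\mathcal D_1),\quad B':=W(g_p;\mathcal D_1),$$
so that
$$W(f;\mathcal D)W(g;\mathcal D)=\{A+w(p)A'\}\{B+w(p)B'\}\ge AB+w(p)(AB'+A'B).$$
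The induction hypothesis gives $AB\ge w(\mathcal D_0)$. It therefore suffices to show that
$$AB'+A'B\ge w(\mathcal D_1).\tag{2.2}$$

If $A'\ge A$ or $B'\ge B$, the left-hand side is at least $AB\ge w(\mathcal D_0)\ge w(\mathcal D_1)$. Assume then that $A'<A$ and $B'<B$. Since $g(p)-f(p)=f(1)\ne0$, at least one of $g(p)$, $f(p)$ is non-zero.

If $g(p)\ne0$, the induction hypothesis applies to $f+f_p$ on $\mathcal D_1$. The support of a sum lies in the union of the supports, so (2.1) yields
$$w(\mathcal D_1)\le(A+A')B'\le AB'+A'B.$$
If $f(p)\neq0$, the induction hypothesis applies to $f_p$, and (2.1) yields
$$w(\mathcal D_1)\le A'(B+B')\le A'B+AB'.$$
Thus (2.2) holds in all cases. □

*Remark.* The argument remains valid when $f$ takes its values in any abelian group.

To dispense with the condition $f(1)\neq0$, suppose that $g(m)\ne0$ and define
$$\widetilde f(r):=\sum_{d:\ d/(d,m)=r}f(d)\qquad(r\ge1).$$
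Each $d$ in this sum divides $mr$. Since $d\mid mn$ is equivalent to $d/(d,m)\mid n$, we have
$$(\widetilde f*\mathbf 1)(n)=g(mn)\quad(n\ge1),\qquad\widetilde f(1)=g(m)\ne0.\tag{2.3}$$

**Lemma 2.2.** *If $g(m)\ne0$, then, for $\sigma\ge0$ and $x\ge1$,*
$$\sum_{\substack{n\le x\\ f(n)\ne0}}\frac1{n^\sigma}\sum_{\substack{n\le x\\ g(n)\ne0}}\frac1{n^\sigma}\ge\frac1{m^{2\sigma}}\sum_{n\le x/m}\frac{\mu(n)^2}{n^\sigma}.\tag{2.4}$$

*Proof.* We may assume $x\ge m$. Take $w(n):=n^{-\sigma}$ and let $\mathcal D$ comprise the squarefree integers not exceeding $x/m$. For each $r\in\mathcal D$ with $\widetilde f(r)\ne0$, there is a $d\le mr\le x$ such that $f(d)\ne0$ and $d/(d,m)=r$. Distinct $r$ give distinct $d$, so the first sum in (2.4) is at least $m^{-\sigma}W(\widetilde f;\mathcal D)$. By (2.3), the second is at least $m^{-\sigma}W(\widetilde f*\mathbf 1;\mathcal D)$. We conclude by Lemma 2.1. □

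The case $\sigma=1$ is (1.2). When $g$ is the indicator function of $\{m\}$, the function $f$ is supported on the multiples of $m$ and $f(mn)=\mu(n)$, so that equality holds. Theorem 1.1 is proved.

We turn to Theorem 1.2. The passage to counting functions is the same as in Raikov's theorem on multiplicative bases [8]. Assume (1.3), let $m$ be the least integer with $f(m)\neq 0$, and denote by $c_f$, $c_g$ the upper limits in (1.4). Note that $g(m)=f(m)$. As $\sigma\to1+$,
$$\sum_{f(n)\ne0}\frac1{n^\sigma}=\sigma\int_1^\infty\frac{N_f(t)}{t^{\sigma+1}}\,\mathrm dt\le\frac{c_f\Gamma(a)+o(1)}{(\sigma-1)^a},$$
and similarly for $g$. Letting $x\to\infty$ in (2.4), we get
$$\frac{c_fc_g\Gamma(a)\Gamma(b)+o(1)}{(\sigma-1)^{a+b}}\ge\frac{\zeta(\sigma)}{m^{2\sigma}\zeta(2\sigma)}\sim\frac6{\pi^2m^2(\sigma-1)}.$$
Hence $a+b\ge1$. If $a+b=1$, then $\Gamma(a)\Gamma(b)=\pi/\sin\pi a$ and (1.4) follows.

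For the converse we may assume $a+b=1$, and we refine the example of [7]. Let $p_k$ be the $k$-th prime and let $y\geq 2$. Let $\mathcal P$ consist of the primes up to $y$ together with those $p_k$ for which $\lfloor ak\rfloor>\lfloor a(k-1)\rfloor$. This set has relative density $a$, and $\sum_p\{\mathbf 1_{\mathcal P}(p)-a\}/p$ converges by Abel summation.

Put $f(n):=\mu(n)$ if all prime factors of $n$ belong to $\mathcal P$, and $f(n):=0$ otherwise. Then $g$ is the indicator function of the integers with no prime factor in $\mathcal P$.

A theorem of Wirsing [13] states that, if $h$ is multiplicative with values in $[0,1]$ and $\sum_{p\le x}h(p)\sim\kappa x/\log x$ with $\kappa>0$, then
$$\sum_{n\le x}h(n)\sim\frac{\mathrm e^{-\gamma\kappa}x}{\Gamma(\kappa)\log x}\prod_{p\le x}\sum_{k\ge0}\frac{h(p^k)}{p^k},$$
where $\gamma$ is Euler's constant. Apply this to $|f|$ and to $g$. By Mertens' formula, both ratios in (1.4) tend to finite limits, whose product is
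$$\frac1{\Gamma(a)\Gamma(b)}\prod_{p\in\mathcal P}\Big(1-\frac1{p^2}\Big).$$
This tends to $6\sin(\pi a)/\pi^3$ as $y\to\infty$. Finally, replacing $f(n)$ by $\mathbf 1_{m\mid n}f(n/m)$ divides each of the two limits by $m$. Theorem 1.2 is proved.

## 3. Proof of Theorem 1.3

We first reduce the problem to one on functions of a single complex variable. Let $\mathcal A$ denote the Banach algebra of power series $F(z)=\sum_{k\ge0}a_kz^k$ such that $\|F\|:=\sum_k|a_k|<\infty$. Arithmetic functions with finite norm $\|\cdot\|_\sigma$ also form a Banach algebra, and we identify them with their Dirichlet series. Implicit constants in this section may depend on $\nu$.

Put
$$P(s):=\sum_p\frac{\nu(p)}{p^s},\qquad E_p(s):=\mathrm e^{-\nu(p)/p^s}\sum_{k\ge0}\frac{\nu(p^k)}{p^{ks}},\qquad E:=\prod_pE_p.$$
Then $\|P\|_\sigma=\lambda$ and the Dirichlet series of $\nu$ is $\mathrm e^PE$. By (1.5), we have $\sum_p\|E_p-1\|_1<\infty$. Hence $\|E\|_\sigma\ll1$, and there is a $y=y(\nu)$ such that $\|\prod_{p>y}E_p^{-1}\|_\sigma\ll1$.

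When $\lambda\le1$, the infimum in the theorem lies between $1$ and $\|\nu\|_\sigma\ll1$. We henceforth assume $\lambda\ge1$.

**Lemma 3.1.** (i) *If $f(1)=1$ and $\|f\|_\sigma<\infty$, there exists $F\in\mathcal A$ such that*
$$F(0)=1,\qquad\|F\|\le\|f\|_\sigma,\qquad\|F\mathrm e^{\lambda z}\|\ll\|f*\nu\|_\sigma.$$
(ii) *If $F\in\mathcal A$ and $F(0)=1$, there exists $f$ such that*
$$f(1)=1,\qquad\|f\|_\sigma\le\|F\|,\qquad\|f*\nu\|_\sigma\ll\|F\mathrm e^{\lambda z}\|.$$

*Proof.* (i) Let $\chi$ be completely multiplicative, with $\chi(p)=0$ for $p\le y$, and $|\chi(p)|=1$, $\chi(p)\nu(p)=|\nu(p)|$ for $p>y$. Let $\Omega(n)$ count the prime factors of $n$ with multiplicity. The map
$$U:h\mapsto\sum_{n\ge1}\frac{h(n)\chi(n)z^{\Omega(n)}}{n^\sigma}$$
is an algebra homomorphism of norm $1$ into $\mathcal A$. We have $U(P)=\lambda'z$ with $\lambda'=\lambda+O(1)$, and $U(E)=U(\prod_{p>y}E_p)$ has an inverse of bounded norm. The function $F:=U(f)$ is therefore suitable, since
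$$F\mathrm e^{\lambda z}=U(f*\nu)\,U(E)^{-1}\mathrm e^{(\lambda-\lambda')z}.$$

(ii) The map $V:H\mapsto H(P/\lambda)$ is a homomorphism of norm $1$ in the opposite direction. If $f:=V(F)$, then $f(1)=1$ and $f*\nu=V(F\mathrm e^{\lambda z})E$. □

We shall estimate norms in $\mathcal A$ from above by Carlson's inequality and from below by van der Corput's lemma. These are the classical tools for the norms of exponentials in the Wiener algebra; see [4]. The latter states that
$$\int_J\mathrm e^{i\Psi(t)}\,\mathrm dt\ll\Lambda^{-1/2}\tag{3.1}$$
whenever $\Psi$ is real, of class $C^2$, and $|\Psi''|\ge\Lambda>0$ on the interval $J$ [11; ch. I.6].

**Lemma 3.2.** *Let $u$ be a real, $2\pi$-periodic, Lipschitz function with Fourier coefficients $\widehat u(k)$, and put $\psi_u(z):=\widehat u(0)+2\sum_{k\ge1}\widehat u(k)z^k$. Then $\psi_u\in\mathcal A$, $\Re\psi_u(\mathrm e^{i\vartheta})=u(\vartheta)$, and*
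$$\|\mathrm e^{\lambda\psi_u}\|\ll_u\sqrt\lambda\,\mathrm e^{\lambda\max u}\qquad(\lambda\ge1).$$

*Proof.* We have $\sum_kk^2|\widehat u(k)|^2<\infty$, which gives the first two assertions. Write $H:=\mathrm e^{\lambda\psi_u}=\sum_kh_kz^k$. In the unit disc, $|H|\le\mathrm e^{\lambda\max u}$ and $H'=\lambda\psi_u'H$. Parseval's formula hence gives
$$\sum_{k\geq 0}(1+k^2/\lambda^2)|h_k|^2\ll_u\mathrm e^{2\lambda\max u}.$$
Since $\sum_{k\geq 0}1/(1+k^2/\lambda^2)\ll\lambda$, the result follows from the Cauchy–Schwarz inequality. □

By Lemma 3.1, Theorem 1.3 is a consequence of the next statement. For (1.6), recall that $\sum_pp^{-\sigma}=\log\{1/(\sigma-1)\}+O(1)$ when $1<\sigma\le 2$.

**Lemma 3.3.** *For $\lambda\ge1$, we have*
$$\inf_{F\in\mathcal A,\ F(0)=1}\|F\|\,\|F\mathrm e^{\lambda z}\|\asymp\lambda\,\mathrm e^{2\lambda/\pi}.$$

*Proof.* Consider
$$\varphi(z):=\frac z2+\frac1\pi\Big(z+\frac1z\Big)\arctan z .$$
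This function is holomorphic for $|z|<1$ and continuous for $|z|\le1$. It satisfies $\varphi(0)=1/\pi$ and $\varphi(z)-\varphi(-z)=z$. For $|t|<\pi/2$, we have
$$\arctan(\mathrm e^{it})=\tfrac14\pi+\tfrac12iT(t),\qquad\varphi(-\mathrm e^{it})=iv(t),\tag{3.2}$$
with
$$T(t):=\operatorname{artanh}(\sin t),\qquad v(t):=\frac{T(t)\cos t}\pi-\frac{\sin t}2 .$$
In particular $\Re\varphi(\mathrm e^{i\vartheta})=\max(\cos\vartheta,0)$, so that $-\varphi=\psi_u$ for $u(\vartheta):=\min(0,-\cos\vartheta)$.

For the upper bound, take $F(z):=\mathrm e^{\lambda/\pi-\lambda\varphi(z)}$. Then $F(0)=1$ and $F(z)\mathrm e^{\lambda z}=F(-z)$, while $\|F\|\ll\sqrt\lambda\,\mathrm e^{\lambda/\pi}$ by Lemma 3.2.

For the lower bound, we may suppose $\lambda$ large. Let $F\in\mathcal A$ with $F(0)=1$, put $G:=F\mathrm e^{\lambda z}$, and define $M$ and $r$ by $\|F\|=M\mathrm e^r$, $\|G\|=M\mathrm e^{-r}$. We have to show that
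$$M\gg\sqrt\lambda\,\mathrm e^{\lambda/\pi}.\tag{3.3}$$

Assume first that $|r|>\lambda^{2/3}$. On the unit circle,
$$\log|F(\mathrm e^{i\vartheta})|\le\log M+\min(r,-r-\lambda\cos\vartheta)=\log M-\tfrac12\lambda\cos\vartheta-\big|r+\tfrac12\lambda\cos\vartheta\big|.$$
Since $F(0)=1$, Jensen's inequality gives
$$\log M\ge K(r):=\frac1{2\pi}\int_0^{2\pi}\big|r+\tfrac12\lambda\cos\vartheta\big|\,\mathrm d\vartheta .$$
The function $K$ is even and convex, with $K(0)=\lambda/\pi$ and
$$K'(t)=\frac2\pi\arcsin\frac{2t}\lambda\ge\frac{4t}{\pi\lambda}\qquad(0\le t\le\lambda/2).$$
Thus $\log M\ge\lambda/\pi+2\lambda^{1/3}/\pi$, which is stronger than (3.3).

Assume next that $|r|\le\lambda^{2/3}$, and put
$$H(z):=F(z)\,\mathrm e^{\lambda\varphi(z)}(1-z^4)\,\mathrm e^{(4r/\pi)\arctan z}.$$
The last factor is bounded and $1-z^4$ vanishes at $\pm i$, so $H$ is continuous on the closed disc. Also $H(0)=\mathrm e^{\lambda/\pi}$. We apply the mean value formula, writing $F(z)\mathrm e^{\lambda\varphi(z)}=G(z)\mathrm e^{\lambda\varphi(-z)}$ on the right half of the circle. With $\varrho:=2r/\pi$, we obtain from (3.2)
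$$2\pi\mathrm e^{\lambda/\pi}=\int_{-\pi/2}^{\pi/2}\Big\{\mathrm e^{r+i\varrho T(t)}G(\mathrm e^{it})+\mathrm e^{-r-i\varrho T(t)}F(-\mathrm e^{it})\Big\}(1-\mathrm e^{4it})\,\mathrm e^{i\lambda v(t)}\,\mathrm dt.$$
Expand $F$ and $G$ as power series. Since $\mathrm e^r\|G\|=\mathrm e^{-r}\|F\|=M$, the bound (3.3) will follow if we show that, uniformly in $k$,
$$\int_{-\pi/2}^{\pi/2}(1-\mathrm e^{4it})\,\mathrm e^{i\Psi(t)}\,\mathrm dt\ll\frac1{\sqrt\lambda},\qquad\text{where }\Psi(t):=kt+\lambda v(t)\pm\varrho T(t).\tag{3.4}$$

Put $t_0:=\pi/2-\lambda^{-1/4}$. The range $|t|>t_0$ contributes $\ll\lambda^{-1/2}$, because $1-\mathrm e^{4it}\ll\lambda^{-1/4}$ there.

For $0<t<\pi/2$, we have $T'(t)=1/\cos t$, $T(t)\ge\sin t$ and $\cos t+1/\cos t\ge2$. Hence
$$-v''(t)=\frac{\tan t+T(t)\cos t}\pi-\frac{\sin t}2\ge\Big(\frac1\pi-\frac14\Big)\Big(\cos t+\frac1{\cos t}\Big)\sin t\ge\Big(\frac1\pi-\frac14\Big)\tan t.$$
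On the other hand,
$$|\varrho T''(t)|=\frac{|\varrho\tan t|}{\cos t}\ll\lambda^{11/12}|\tan t|\qquad(|t|\le t_0).$$
As $v$ is odd, it follows that $|\Psi''(t)|\gg\lambda|t|$ for $|t|\le t_0$.

Now let $\tau=2^{-j}t_0$ with $j\ge0$. On each of the two intervals $\tau/2\le|t|\le\tau$, the maximum modulus and the total variation of $1-\mathrm e^{4it}$ are $\ll\tau$. By (3.1) and partial integration, these intervals contribute $\ll\tau/\sqrt{\lambda\tau}$. Summing over $j$ gives (3.4). □

## 4. Proof of Theorem 1.4

We begin with the lower bounds. Let $g(m)\ne0$ and put $f_1:=\widetilde f/g(m)$. By (2.3) and the inequality $d/(d,m)\ge d/m$, we have, for $1<\sigma\le2$,
$$f_1(1)=1,\qquad\|f_1\|_\sigma\ll_f\|f\|_\sigma,\qquad\|f_1*\mathbf 1\|_\sigma\ll_f\|g\|_\sigma.\tag{4.1}$$
If (1.8) failed, partial summation would give
$$\|f\|_\sigma+\|g\|_\sigma=o\bigg((\sigma-1)^{-1/\pi}\sqrt{\log\frac2{\sigma-1}}\bigg)\qquad(\sigma\to1+).$$
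In view of (4.1), this contradicts (1.6).

**Lemma 4.1.** *If (1.7) holds for some $f\ne0$, then $I(a,b)>0$.*

*Proof.* Suppose that $I(a,b)\le0$. Increasing $a$ and $b$ by the same amount, we may assume that $I(a,b)=0$. Then $|a-b|<1$, for otherwise $I(a,b)$ would equal $a$ or $b$.

By (1.7), we have $\|f\|_\sigma\ll(\sigma-1)^{-a}$ and $\|g\|_\sigma\ll(\sigma-1)^{-b}$. From (4.1) and Lemma 3.1(i) with $\nu=\mathbf 1$, we deduce that, for arbitrarily large $\lambda$, there is an $F\in\mathcal A$ such that
$$F(0)=1,\qquad\|F\|\ll\mathrm e^{a\lambda},\qquad\|F\mathrm e^{\lambda z}\|\ll\mathrm e^{b\lambda}.$$

Let $u(\vartheta):=\min(a,b-\cos\vartheta)$, $\psi_1:=\psi_u$ and $\psi_2(z):=\psi_1(z)+z$. Then $\psi_1(0)=0$. Moreover $\Re\psi_1=a$ on the open arc $\Gamma_1$ where $\cos\vartheta<b-a$, and $\Re\psi_2=b$ on the open arc $\Gamma_2$ where $\cos\vartheta>b-a$. Both arcs are non-empty. Write $v_j(\vartheta):=\Im\psi_j(\mathrm e^{i\vartheta})$. The mean value formula for $F\mathrm e^{-\lambda\psi_1}=(F\mathrm e^{\lambda z})\mathrm e^{-\lambda\psi_2}$ gives
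$$1\ll\sum_{j=1,2}\ \sup_{k\ge0}\bigg|\int_{\Gamma_j}\mathrm e^{i\{k\vartheta-\lambda v_j(\vartheta)\}}\,\mathrm d\vartheta\bigg|.\tag{4.2}$$

By the reflection principle, $\psi_j$ extends analytically across $\Gamma_j$. If $v_j''$ vanished identically on $\Gamma_j$, then $z\psi_j'(z)$ would be constant on this arc, hence in the disc, hence zero. This is impossible, since $\Re\psi_j$ is not constant on the other arc. So the zeros of $v_j''$ in $\Gamma_j$ are isolated.

Apart from a set of arbitrarily small measure, $\Gamma_j$ is therefore a finite union of compact intervals on which $v_j''$ does not vanish. By (3.1), the right-hand side of (4.2) tends to $0$ as $\lambda\to\infty$, a contradiction. □

The function provided by Lemma 3.1(ii) depends on $\sigma$. To obtain one function which serves at all scales, we repeat that construction on successive blocks of primes.

**Lemma 4.2.** *If $I(a,b)>0$, then (1.7) holds for some real $f$ with $f(1)=1$.*

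*Proof.* Write $I:=I(a,b)$, $\alpha:=a-I/2$ and $\beta:=b-I/2$. The function $u(\vartheta):=\min(a,b-\cos\vartheta)-I$ is even with mean zero, so $\psi_u$ has real coefficients and vanishes at the origin. Lemma 3.2, applied to $u$ and to $u+\cos$, gives
$$\|\mathrm e^{\lambda\psi_u}\|\ll\sqrt\lambda\,\mathrm e^{(a-I)\lambda},\qquad\|\mathrm e^{\lambda\psi_u+\lambda z}\|\ll\sqrt\lambda\,\mathrm e^{(b-I)\lambda}.$$
Fix $\lambda\ge1$ large enough, and truncate the series $\mathrm e^{\lambda\psi_u}$ far enough. We obtain a real polynomial $F(z)=\sum_ka_kz^k$ such that, with $G(z):=F(z)\mathrm e^{\lambda z}=\sum_kb_kz^k$,
$$a_0=b_0=1,\qquad\|F\|<\mathrm e^{\alpha\lambda},\qquad\|G\|<\mathrm e^{\beta\lambda}.$$
From now on, constants may depend on $\lambda$ and $F$.

As $F$ is a polynomial, $|a_k|+|b_k|\ll(2\lambda)^k/k!$. Put $A_0=B_0:=1$ and
$$A_k:=|a_k|+\eta\frac{(2\lambda)^k}{k!},\qquad B_k:=|b_k|+\eta\frac{(2\lambda)^k}{k!}\qquad(k\ge1).$$
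For fixed, sufficiently small $\eta>0$, we have
$$\sum_{k\geq 0}A_k\le\mathrm e^{\alpha\lambda},\quad\sum_{k\geq 0}B_k\le\mathrm e^{\beta\lambda},\qquad kA_k\ll A_{k-1},\quad kB_k\ll B_{k-1}\quad(k\ge1).\tag{4.3}$$

Split the primes into consecutive blocks $\mathcal P_1,\mathcal P_2,\dots$, each as long as possible subject to $\sum_{p\in\mathcal P_j}1/p\le\lambda$. These sums tend to $\lambda$, so the number $J(x)$ of blocks meeting $[1,x]$ satisfies $J(x)\sim(\log_2x)/\lambda$. Put $P_j(s):=\sum_{p\in\mathcal P_j}p^{-s}$, and define $f$ and $g_0$ by the formal identities
$$\sum_{n\geq 1}\frac{f(n)}{n^s}=\prod_{j\geq 1}F\big(P_j(s)/\lambda\big),\qquad\sum_{n\geq 1}\frac{g_0(n)}{n^s}=\prod_{j\geq 1}G\big(P_j(s)/\lambda\big).$$

Suppose that $n$ has $k_j$ prime factors in $\mathcal P_j$, counted with multiplicity. By the multinomial formula,
$$|f(n)|\le h(n):=\prod_{j\geq 1}\frac{A_{k_j}\,k_j!}{\lambda^{k_j}}\prod_{p^\ell\| n}\frac1{\ell!}.$$
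Although $h$ need not be multiplicative, Hall's argument for non-negative multiplicative functions [11; th. III.3.5] applies to it. Indeed, (4.3) gives $\ell h(n)\ll h(n/p)$ whenever $p^\ell\| n$ with $\ell\geq 1$, so that
$$h(n)\log n\ll\sum_{p\mid n}h(n/p)\log p.$$
Sum this over $n\le x$, and use Chebyshev's bound together with $\log x\le\log n+x/n$. We get
$$\sum_{n\le x}h(n)\ll\frac x{\log x}\sum_{n\le x}\frac{h(n)}n\le\frac x{\log x}\Big(\sum_{k\geq 0}A_k\Big)^{J(x)}\le x(\log x)^{\alpha-1+o(1)},$$
where the second step uses $P_j(1)\le\lambda$. Hence $S_f(x)\ll x(\log x)^{a-1}$. The same computation with $B_k$ gives $S_{g_0}(x)\ll x(\log2x)^{b-1}$ for $x\ge1$.

Finally, $g=g_0*q$, where
$$\sum_{n\geq 1}\frac{q(n)}{n^s}=\exp\bigg\{\sum_p\sum_{k\ge2}\frac1{kp^{ks}}\bigg\}$$
has non-negative coefficients and converges for $s>1/2$. Splitting the sum in $S_g(x)\le\sum_{d\le x}q(d)S_{g_0}(x/d)$ at $d=\sqrt x$, we obtain $S_g(x)\ll x(\log x)^{b-1}$. □

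Theorem 1.4 is now proved.

## 5. Complements

Lemma 2.1 applies to any multiplicative kernel, with no condition on its size.

**Proposition 5.1.** *Let $\nu$ be multiplicative, let $g=f*\nu$, and assume that $g(m)\ne0$. Then*
$$L_f(x)L_g(x)\ge\frac1{m^2}\sum_{\substack{n\le x/m\\ (n,m)=1,\ \nu(n)\ne0}}\frac{\mu(n)^2}n\qquad(x\ge m).$$

*Proof.* The squarefree integers $n$ in the last sum form a closed set $\mathcal D$. For $r\in\mathcal D$, put
$$h(r):=\frac1{\nu(r)}\sum_{d\mid m}f(dr)\nu(m/d).$$
Then $(h*\mathbf 1)(n)=g(mn)/\nu(n)$ on $\mathcal D$, and in particular $h(1)\ne0$. If $h(r)\ne0$, then $f(dr)\ne0$ for some $d\mid m$, and $dr$ determines $r$. With $w(n):=1/n$, we thus have $W(h;\mathcal D)\le mL_f(x)$ and $W(h*\mathbf 1;\mathcal D)\le mL_g(x)$. Now apply Lemma 2.1. □

Suppose that the support of $\nu$ has positive density and that $L_f(\infty)<\infty$. Sanna [10] proved that the support of $f*\nu$ then has a natural density $\Delta$, and that, for multiplicative $f$,
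$$\Delta\ge\frac6{\pi^2L_f(\infty)}\prod_{\nu(p)=0}\Big(1+\frac1p\Big)^{-1}.$$
Taking $m=1$ in Proposition 5.1 and letting $x\to\infty$, we see that this holds, with the same constant, for every $f$ such that $f(1)\ne0$. The counter-example given in [10] for general $f$ has $f(1)=0$.

While (1.2) holds for every $x$, the counting functions may be much smaller along a sparse sequence than Theorems 1.2 and 1.4 suggest. The bound below is close to optimal, since $f(1)\neq0$ implies that every prime lies in one of the two supports.

**Proposition 5.2.** *There exist $f$ with $f(1)=1$ and a sequence $x_j\to\infty$ such that*
$$N_f(x_j)+N_g(x_j)=S_f(x_j)+S_g(x_j)\ll\frac{x_j(\log_2x_j)^2}{\log x_j}.$$

*Proof.* Take $x_1$ large, $x_{j+1}:=\mathrm e^{x_j}$, and $y_j:=x_j^{1/(2\log_2x_j)}$. Let $\mathcal Q$ be the set of primes in $\bigcup_j\,]y_j,x_j]$. (A set of this shape, suggested by Alladi, serves as a counter-example in [12].) Put $f(n):=\mu(n)$ if $n$ has no prime factor in $\mathcal Q$, and $f(n):=0$ otherwise. Then $g$ is the indicator function of the integers composed of primes from $\mathcal Q$.

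The number of integers up to $x$ with no prime factor exceeding $y$ is $\ll x\,\mathrm e^{-(\log x)/(2\log y)}$ for $x\ge y\ge2$ [11; th. III.5.1]. Hence $N_f(x_j)\ll x_j/\log x_j$. By Hall's bound [11; th. III.3.5] and Mertens' formula, we also have, for $j\ge 2$,
$$N_g(x_j)\ll\frac{x_j}{\log x_j}\prod_{p\in\mathcal Q,\ p\le x_j}\Big(1-\frac1p\Big)^{-1}\ll\frac{x_j\log x_{j-1}}{\log y_j}\ll\frac{x_j(\log_2x_j)^2}{\log x_j}.\qquad\square$$
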